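\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C P^n}
\newcommand{\CH}{\C H^n}
\newcommand{\CPd}{\C\check P^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}}

\begin{document}
\begin{center}
{\bf\large A Short Proof of Borisenko's Theorems\\ on Compact Hopf Hypersurfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vspace{0.4cm}
\noindent{\bf Abstract.} We give a short proof that a compact connected immersed Hopf hypersurface is a tube over an irreducible algebraic variety if it lies in $\CP$, and a geodesic hypersphere if it lies in $\CH$. Borisenko obtained these results for $C^{2n-1}$ immersions with generic self-intersections. Here $C^3$ suffices in every dimension, and the self-intersections are arbitrary. The proof pairs each focal point with a hyperplane through it. The resulting map has constant rank, so the singularities of the focal set never have to be examined.
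\vspace{0.4cm}\hrule

\heading{Introduction}

Let $n\geqslant2$. We write $\overline M(c)$ for $\CP$ if $c=1$ and for $\CH$ if $c=-1$, with the metric $g$ of holomorphic curvature $4c$ and the complex structure $J$. Consider an immersed real hypersurface $f\colon M\to\overline M(c)$ without boundary, with local unit normal $\xi$ and shape operator $A=-\nabla\xi$.

\begin{definition}
$M$ is a Hopf hypersurface if $AJ\xi=\mu J\xi$ for some function $\mu$.
\end{definition}

The function $\mu$ is locally constant, by Y.~Maeda \cite{Ma} for $\CP$ and by U-H.~Ki and Y.J.~Suh \cite{KS} for $\CH$. In $\CP$ write $\mu=2\cot2r$ with $0<r<\pi/2$, and let $\Phi_r(p)=\exp_{f(p)}(r\xi)$ be the focal map. T.E.~Cecil and P.J.~Ryan \cite{CR} showed that, where $\Phi_r$ has constant rank, $M$ lies locally on a tube over a complex submanifold. S.~Montiel \cite{Mo} did the same in $\CH$ for $|\mu|>2$.

A.A.~Borisenko \cite{B} removed the rank assumption for compact $M$. He starts on the set where $\Phi_r$ has maximal rank and bounds the Hausdorff measure of the exceptional focal points, using Federer's version of Sard's theorem and the genericity of the self-intersections. The theorems of Shiffman and Chow then produce an algebraic variety. Finally, projective duality, the Gysin sequence and Lefschetz duality show that the tube over this variety exhausts $M$.

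We replace $\Phi_r$ by a map $\gamma$ into $\CP\times\CPd$, where $\CPd$ is the space of hyperplanes. Its first component is $\Phi_r$. On $(J\xi)^\perp$ the differentials of its two components are $a-A$ and $b-A$, with constants $a\ne b$. Each can degenerate, but they have no common kernel. As a result $\gamma$ has constant rank on all of $M$. Its image is algebraic by the rank theorem and Chow's theorem, and its fibres cover the circles that make up the tube. No measure estimate, extension theorem or homology is needed.

The local ingredients have earlier sources. Lemma~\ref{L1} is classical \cite{Ma,KS}; see also \cite{NR}. M.~Kimura \cite{Ki} studied Hopf hypersurfaces through a Gauss map into the Grassmannian of complex $2$-planes, and related them to totally complex submanifolds and to Legendrian submanifolds of the twistor space; for $\CH$ see J.T.~Cho, M.~Kimura and M.~Ortega \cite{CKO}. The map $\gamma$ is the twistor lift of that Gauss map, and Lemma~\ref{L2} should be regarded as an elementary form of their local theory. T.A.~Ivey and P.J.~Ryan \cite{IR,I} used an analogous pair of maps in $\CH$ when $|\mu|<2$. That an irreducible Legendrian variety is a conormal variety is a classical principle of projective duality \cite[Ch.~1]{GKZ}. All that we need of these facts is proved below. The contribution of this note is to use $\gamma$ globally, in place of the analysis of the focal set.

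\heading{1. The main results}

We use the notion of a tube over a possibly singular variety from \cite{B}. Let $X\subsetneq\CP$ be a closed irreducible algebraic variety. Consider the pairs $(s,L)$, where $s$ is a smooth point of $X$ and $L$ is a hyperplane through $s$ with $T_sX\subset T_sL$. They form a $\C P^{\,n-1-\dim X}$-bundle over the smooth part of $X$. Their closure $V_X\subset\CP\times\CPd$, the \emph{conormal variety} of $X$, is therefore irreducible of dimension $n-1$.

For $s\in L$ and $0<r<\pi/2$, let $S_r(s,L)$ be the circle of radius $r$ about $s$ in the projective line that meets $L$ orthogonally at $s$. If $s=[\hat x]$ and $L$ is the projectivization of $\hat y^\perp$, with $\hat x,\hat y\in\C^{n+1}$ orthonormal, then
\begin{equation}\label{circle}
S_r(s,L)=\bigl\{[\cos r\,\hat x+e^{it}\sin r\,\hat y]:\ t\in\mathbb R\bigr\}.
\end{equation}

\begin{definition}
The tube of radius $r$ over $X$ is the union of the circles $S_r(s,L)$ over all $(s,L)\in V_X$.
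\end{definition}

For smooth $X$ this is the set of endpoints of the normal geodesics of length $r$.

\begin{theorem}\label{T1}
Let $f\colon M\to\CP$ be a compact connected immersed Hopf hypersurface of class $C^3$. Then $f(M)$ is a tube over an irreducible algebraic variety $X$. If $\xi$ is a global unit normal and $\mu=2\cot2r$, $0<r<\pi/2$, one can take $X=\Phi_r(M)$ and the radius equal to $r$.
\end{theorem}

Some form of Chow's theorem has to enter the proof, since Theorem~\ref{T1}, applied to a thin tube, shows that compact complex submanifolds of $\CP$ are algebraic. The other two theorems of \cite{B} follow from the same construction.

\begin{theorem}\label{T2}
If, in Theorem~\ref{T1}, $f(M)$ lies in a geodesic ball of radius less than $\pi/2$, then $f(M)$ is a geodesic hypersphere.
\end{theorem}

\begin{theorem}\label{T3}
Let $f\colon M\to\CH$ be a compact connected immersed Hopf hypersurface of class $C^3$. Then $f(M)$ is a geodesic hypersphere.
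\end{theorem}

Since $2n-1\geqslant3$, these statements contain Theorems 1--3 of \cite{B}. (For Theorem~1, connectedness is stated in the abstract of \cite{B}. It cannot be dropped, as two concentric hyperspheres show.)

\heading{2. Lemmas}

Let $f\colon M\to\overline M(c)$ be a connected Hopf hypersurface of class $C^3$. Passing to a connected double cover if necessary, which affects neither $f(M)$ nor compactness, we assume that $\xi$ is globally defined. It is of class $C^2$, while $A$ and $\mu$ are of class $C^1$.

Give $\C^{n+1}$ the Hermitian form $\ip uv=c\,u_0\bar v_0+u_1\bar v_1+\dots+u_n\bar v_n$. Then $\overline M(c)=\{[z]:\ip zz=c\}\subset\CP$. Its tangent space at $[z]$ is identified with $z^\perp$, where $g=\operatorname{Re}\ip{\cdot}{\cdot}$ and $J$ is multiplication by $i$. Put $\omega(u,v)=g(Ju,v)=\operatorname{Im}\ip vu$.

Locally write $f=[z]$ with $\ip zz=c$, and regard $\xi$ and the tangent vectors of $M$ as elements of $z^\perp$. Then
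$$
TM=D\oplus\mathbb R\,J\xi,\qquad D=\{z,\xi\}^\perp .
$$
The space $D$ has complex dimension $n-1$ and is invariant under $A$. Let $\eta(v)=g(v,J\xi)$, so that $\ip v\xi=i\eta(v)$ for $v\in TM$. There is a real $1$-form $\alpha$ such that
\begin{equation}\label{frame}
dz(v)=v+i\alpha(v)z,\qquad d\xi(v)=-Av+i\alpha(v)\xi+ic\,\eta(v)z .
\end{equation}
Indeed, the first equation defines $\alpha$. The component of $d\xi(v)-i\alpha(v)\xi$ in $z^\perp$ is $\nabla_v\xi=-Av$, and its component along $z$ is found by differentiating $\ip\xi z=0$. Multiplying $z$ and $\xi$ by $e^{i\varphi}$ adds $d\varphi$ to $\alpha$. Hence, when computing at a given point, we may assume that $\alpha=0$ at that point.

\begin{lemma}\label{L1}
On $D$ we have
\begin{equation}\label{hopf}
2AJA=\mu(AJ+JA)+2cJ .
\end{equation}
At any point where $d\mu\ne0$ we have $AJ+JA=0$ on $D$. If $c=1$, then $\mu$ is constant.
\end{lemma}

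\begin{proof}
The Hopf condition gives $\eta(Av)=\mu\eta(v)$. So, by \eqref{frame},
$$
i\eta=\ip{dz}{\xi},\qquad i\mu\eta=c\ip{dz}{z}-\ip{d\xi}{\xi}.
$$
Take exterior derivatives, using \eqref{frame} and the rule
$$
d\ip{dF}{G}(u,v)=\ip{dF(v)}{dG(u)}-\ip{dF(u)}{dG(v)}.
$$
This gives
\begin{align*}
d\eta(u,v)&=-\omega(Au,v)-\omega(u,Av),\\
(d\mu\wedge\eta+\mu\,d\eta)(u,v)&=2c\,\omega(u,v)-2\omega(Au,Av).
\end{align*}
For $u,v\in D$ we obtain \eqref{hopf}. For $u\in D$ and $v=J\xi$ we obtain $d\mu(u)=0$, because $\omega(\cdot,J\xi)$ vanishes on $TM$.

Thus, where $d\mu\ne0$, the level sets of $\mu$ are integral manifolds of $D=\ker\eta$. (They are of class $C^2$, since $D$ is of class $C^1$.) There $d\eta$ vanishes on $D$, which means that $AJ+JA=0$. Then \eqref{hopf} becomes $A^2=-c$ on $D$. For $c=1$ this is impossible, as $A$ is symmetric.
\end{proof}

Suppose now that $\mu$ is constant and $\mu^2+4c>0$. Let $a>b$ be the real numbers with $a+b=\mu$ and $ab=-c$, and put
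$$
x=az+\xi,\qquad y=bz+\xi .
$$
These vectors are nonzero and orthogonal to $D$, and $\ip xy=abc+1=0$. So the linear form $y^*=\ip{\cdot}{y}$ defines a hyperplane $[y^*]$ through the point $[x]$. Neither depends on the lift $z$, and we get a $C^2$ map
$$
\gamma=([x],[y^*])\colon M\to\CP\times\CPd .
$$

\begin{lemma}\label{L2}
For every $p\in M$ the space $d\gamma(T_pM)$ is a complex subspace of complex dimension $n-1$. Moreover, $\ip{dx}{y}=0$.
\end{lemma}

\begin{proof}
Let $P=a-A$ and $Q=b-A$, acting on $D$. By \eqref{frame}, with $\alpha=0$ at $p$,
$$
dx(J\xi)=-ib\,x,\quad dy(J\xi)=-ia\,y;\qquad dx(v)=Pv,\quad dy(v)=Qv\quad(v\in D).
$$
Hence $\ip{dx}{y}=0$ and $d\gamma(J\xi)=0$. If $v\in D$ and $d\gamma(v)=0$, then $Pv\in D\cap\C x=0$ and $Qv\in D\cap\C y=0$. Since $P-Q=a-b\ne0$, this forces $v=0$. So $\gamma$ has real rank $2n-2$.

Identity \eqref{hopf} says exactly that $PJQ+QJP=0$. Given $v\in D$, put $w=J(P+Q)v/(a-b)\in D$. Then
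$$
Pw=\frac{(P-Q)JPv}{a-b}=iPv,\qquad Qw=\frac{(Q-P)JQv}{a-b}=-iQv .
$$
As $y^*$ depends antilinearly on $y$, this means that $d\gamma(w)=i\,d\gamma(v)$.
\end{proof}

From algebraic geometry we use the following textbook facts \cite{Mu}.
\begin{enumerate}
\item[(A)] (Chow's theorem.) A closed complex analytic subset of a projective space is algebraic. By the Segre embedding, the same holds in $\CP\times\CPd$.
\item[(B)] The image of an irreducible projective variety $V$ under a morphism $\pi$ to a projective space is an irreducible projective variety $X$. For all $q$ in a nonempty Zariski open subset of $V$, the points $q\in V$ and $\pi(q)\in X$ are smooth and $d\pi(T_qV)=T_{\pi(q)}X$.
\item[(C)] A proper closed subvariety of an irreducible variety has smaller dimension. An irreducible projective variety that misses a hyperplane is a point.
\end{enumerate}

\begin{lemma}\label{L3}
If $M$ is compact, then $V=\gamma(M)$ is an irreducible algebraic variety of dimension $n-1$.
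\end{lemma}

\begin{proof}
By Lemma~\ref{L2} and the rank theorem, each $p\in M$ has an open neighbourhood $U_p$ which $\gamma$ maps submersively onto a connected embedded submanifold $N_p$ with complex tangent spaces. In holomorphic coordinates $N_p$ is locally the graph of a $C^1$ map with complex linear differential, that is, of a holomorphic map. So $N_p$ is a complex submanifold of dimension $n-1$.

Let $q\in V$, and cover the compact fibre $\gamma^{-1}(q)$ by finitely many $U_{p_j}$ with $\gamma(p_j)=q$. The image of $M\setminus\bigcup U_{p_j}$ is compact and omits $q$. Hence near $q$ the set $V$ is the finite union of the complex submanifolds $N_{p_j}$. Thus the compact set $V$ is analytic of dimension $n-1$, and it is algebraic by (A).

Suppose that $V=V_1\cup V_2$ with $V_1,V_2$ closed and algebraic. The closed sets $\gamma^{-1}(V_1)$ and $\gamma^{-1}(V_2)$ cover $M$, so one of them, say the first, has nonempty interior $O$. If $p\in\overline O$, then $V_1$ contains the nonempty open subset $\gamma(O\cap U_p)$ of $N_p$. By the identity theorem it contains $N_p$, and so $p\in O$. As $M$ is connected, $O=M$ and $V_1=V$.
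\end{proof}

\heading{3. Proofs of the Theorems}

Let $\pi_1,\pi_2$ be the projections of $\CP\times\CPd$ onto its factors.

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By Lemma~\ref{L1}, $\mu=2\cot2r$ with a constant $r\in(0,\pi/2)$. So $a=\cot r$ and $b=-\tan r$, and the unit vectors along $x$ and $y$ are
$$
\hat x=\cos r\,z+\sin r\,\xi,\qquad \hat y=-\sin r\,z+\cos r\,\xi .
$$
In particular $[x]=\Phi_r$. By Lemma~\ref{L3} and (B), $X=\Phi_r(M)=\pi_1(V)$ is an irreducible algebraic variety of dimension at most $n-1$.

We first check that $V=V_X$. Let $q=\gamma(p)=(s,L)$ lie in the Zariski open set given by (B) for $\pi_1\colon V\to X$. The spaces $d\gamma(T_pM)\subset T_qV$ have equal dimension, so they coincide, and hence $T_sX=d\Phi_r(T_pM)$. The equation $\ip{dx}{y}=0$ now says that $T_sX\subset T_sL$. Thus $q\in V_X$, and taking Zariski closures gives $V\subset V_X$. Both varieties are irreducible of dimension $n-1$, so $V=V_X$ by (C).

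Now let $q\in V$ be arbitrary. Since $\gamma$ has constant rank $2n-2$, the fibre $\gamma^{-1}(q)$ is a nonempty compact $1$-manifold without boundary. By \eqref{circle} and the formula $z=\cos r\,\hat x-\sin r\,\hat y$, the map $f$ immerses this fibre into the circle $S_r(q)$. The image is open and closed in the circle, so it is the whole circle. Therefore
$$
f(M)=\bigcup_{q\in V}f\bigl(\gamma^{-1}(q)\bigr)=\bigcup_{q\in V_X}S_r(q),
$$
which is the tube of radius $r$ over $X$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
Let $[e]$ be the centre of the ball. Then $f(M)$ misses the hyperplane $\ip{\cdot}{e}=0$, whose points are at distance $\pi/2$ from $[e]$. Consider the continuous function
$$
h=\cos r\,|\ip{\hat x}{e}|-\sin r\,|\ip{\hat y}{e}|
$$
on $M$. If $h(p)=0$, then by \eqref{circle} the circle $S_r(\gamma(p))\subset f(M)$ meets that hyperplane. So either $h>0$ everywhere or $h<0$ everywhere. In the first case $\ip xe$ never vanishes, and $\pi_1(V)$ misses a hyperplane of $\CP$. In the second case $y^*(e)$ never vanishes, and $\pi_2(V)$ misses a hyperplane of $\CPd$.

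By (B) and (C), one of the points $[x]$, $[y]$ is constant. Hence $f$ immerses $M$ into the geodesic hypersphere about that point of radius $r$ or $\pi/2-r$, respectively. The image is open and closed, so it is the whole hypersphere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
We first show that $\mu$ is a constant greater than $2$ for a suitable sign of $\xi$. Fix $o\in\CH$, and let the distance from $o$ to $f(p)$ attain its maximum $R$ at $p_0$. Choose $\xi$ to point towards $o$ at $p_0$. The hypersphere of radius $R$ about $o$ encloses $f(M)$ and touches it at $f(p_0)$. Its principal curvatures there are $2\coth2R$ on $J\xi$ and $\coth R$ on $D$. Comparing second fundamental forms, we get $\mu_0:=\mu(p_0)>2$ and $A>1$ at $p_0$. So the closed set
$$
E=\{p\in M:\ \mu(p)=\mu_0,\ A_p\geqslant1\}
$$
is nonempty.

Let $p\in E$. If $Av=v$ for some nonzero $v\in T_pM$, then $v\in D$, and \eqref{hopf} gives $(\mu_0-2)(AJv+Jv)=0$. This contradicts $A_p\geqslant1$. Hence $A>1$ at $p$, and so also near $p$. A positive definite operator on $D$ cannot anticommute with $J$, so $d\mu=0$ near $p$ by Lemma~\ref{L1}. Thus $E$ is open, $E=M$, and $\mu=2\coth2r$ with a constant $r>0$.

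Now Lemma~\ref{L3} applies, with $a=\coth r$ and $b=\tanh r$. The point $[x]=[\cosh r\,z+\sinh r\,\xi]$ lies in $\CH$, at distance $r$ from $[z]$. So the irreducible projective variety $\pi_1(V)$ lies in $\CH$ and misses the hyperplane $z_0=0$. By (C) it is a point. Then $f$ immerses $M$ into the geodesic hypersphere of radius $r$ about this point, and as before the image is the whole hypersphere.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A.A. Borisenko, \emph{On the global structure of Hopf hypersurfaces in a complex space form}, Illinois J. Math. 45 (2001), 265--277; arXiv:0803.3943.
\bibitem{CR} T.E. Cecil, P.J. Ryan, \emph{Focal sets and real hypersurfaces in complex projective space}, Trans. Amer. Math. Soc. 269 (1982), 481--499.
\bibitem{CKO} J.T. Cho, M. Kimura, M. Ortega, \emph{A twistor construction of Hopf real hypersurfaces in complex hyperbolic space}, arXiv:2206.12334.
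\bibitem{GKZ} I.M. Gelfand, M.M. Kapranov, A.V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.
\bibitem{I} T.A. Ivey, \emph{A d'Alembert formula for Hopf hypersurfaces}, Results Math. 60 (2011), 293--309.
\bibitem{IR} T.A. Ivey, P.J. Ryan, \emph{Hopf hypersurfaces of small Hopf principal curvature in $\C H^2$}, Geom. Dedicata 141 (2009), 147--161.
\bibitem{KS} U-H. Ki, Y.J. Suh, \emph{On real hypersurfaces of a complex space form}, Math. J. Okayama Univ. 32 (1990), 207--221.
\bibitem{Ki} M. Kimura, \emph{Hopf hypersurfaces in complex projective space and half-dimensional totally complex submanifolds in complex $2$-plane Grassmannian I, II}, Differential Geom. Appl. 35 (2014) and 54 (2017).
\bibitem{Ma} Y. Maeda, \emph{On real hypersurfaces of a complex projective space}, J. Math. Soc. Japan 28 (1976), 529--540.
\bibitem{Mo} S. Montiel, \emph{Real hypersurfaces of a complex hyperbolic space}, J. Math. Soc. Japan 37 (1985), 515--535.
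\bibitem{Mu} D. Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties}, Springer, 1976.
\bibitem{NR} R. Niebergall, P.J. Ryan, \emph{Real hypersurfaces in complex space forms}, in: Tight and Taut Submanifolds, MSRI Publ. 32, 1997, 233--305.
\end{thebibliography}
\end{document}
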